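\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,float}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\jb}{\mathbf{j}}
\newcommand{\trial}{{\normalfont\textsc{Trial}}}
\newcommand{\walks}{{\normalfont\textsc{SampleWalks}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{The Space Complexity of Simulating\\ Random Walks in Random Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kallaugher, Kapralov and Price [SODA~'22] showed that one pass over a randomly ordered edge stream and $(1/\eps)^{O(k)}2^{O(k^2)}\cdot b$ words of memory suffice to generate $b$ nearly independent $k$-step random walks from uniform start vertices, with error $\eps$ per walk.

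We show that, for error $\eps$ per walk in total variation, the space complexity of this problem is
\[
b\cdot\min\{k/\eps,\;2^k\}^{\Theta(k)}
\]
words, until this quantity reaches a fixed power of $n$. In particular, constant error costs $k^{\Theta(k)}$ words per walk, and $2^{\Theta(k^2)}$ words per walk buy the exact distribution, up to a joint error polynomially small in $n$. The lower bound holds for uniformly random order and already for a single walk. It also shows that the factor $2^{O(k^2)}$ in the earlier theorem is necessary for the pointwise guarantee made there. Our algorithm further estimates any bounded statistic of the walk, such as return probability or truncated PageRank, in $k^{O(k)}/\eps^2$ words.
\end{abstract}

\section{Introduction}

When the edges of a graph arrive in uniformly random order, a single-pass algorithm can often manage with far less than one word per vertex. Examples include estimating matching size~\cite{KKS14}, testing properties of bounded degree graphs~\cite{MMPS17} and counting connected components~\cite{PS18}.

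Kallaugher, Kapralov and Price~\cite{KKP22} added random walks to this list. For $k=O(\sqrt{\log n})$, $k\log(1/\eps)=O(\log n)$ (with small constants), $\eps>n^{-1/1000}$ and $b\le n^{1/100}$, their algorithm uses $(1/\eps)^{O(k)}2^{O(k^2)}\cdot b$ words. Its output is $(n^{-1/100}+2^{-b})$-close in total variation to $b$ independent $k$-step walks, each drawn from a distribution that is pointwise within a factor $1\pm\eps$ of the correct one. To our knowledge this is still the best upper bound.

The known lower bounds are much smaller. Chiplunkar, Kallaugher, Kapralov and Price~\cite{CKKP22} proved $k^{\Omega(\sqrt k)}$ for one walk and $k^{\Omega(k)}$ for $\Theta(4^k)$ walks, but only for streams in which edges arrive in hidden batches. For uniformly random order, Assadi and Sundaresan~\cite{AS23} proved $2^{\Omega(\sqrt k)}$ for a constant number of walks and $2^{\Omega(k)}$ for $\Theta(4^k)$ walks, when $k=\Theta(\log n)$. We close this gap up to the constant in the exponent, improving both sides.

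\paragraph{Our results.}
Let $P=P_G$ be the law of the $k$-step random walk $(v_0,\dots,v_k)$ from a uniformly random vertex of the undirected graph $G$. We keep the error in a single walk separate from the error in the joint distribution.

\begin{definition}[Sampling walks]\label{def:sampler}
An algorithm \emph{samples $b$ walks from $\mu$ with failure probability $\delta$ and defect $\zeta$} if its output is within total variation distance $\zeta$ of a random variable that equals FAIL with probability at most $\delta$ and, conditioned on not being FAIL, consists of $b$ independent samples from $\mu$.
\end{definition}

Throughout the paper
\[
\Lambda=\min\{k/\eps,\;2^k\},
\]
with $\Lambda=2^k$ when $\eps=0$.

\paragraph{Main result.}
Our algorithm does not need to know the number of edges.

\begin{theorem}\label{thm:main}
Let $k,b\ge1$ and $\eps\in[0,1/2]$. For every $n$-vertex graph $G$ there is a distribution $\mu$ with
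\[
\mu(w)\ge(1-\eps)P(w)\quad\text{for every walk }w,
\]
and hence $d_{TV}(\mu,P)\le\eps$, such that $\walks(k,\eps,b)$ (Algorithm~\ref{alg:walks}), given the edges of $G$ in random order, samples $b$ walks from $\mu$ with failure probability $10^{-b}$ and defect $b^2\Lambda^{O(k)}/n$. It uses $b\cdot\Lambda^{O(k)}$ words. If $\Lambda=2^k$ then $\mu=P$.
\end{theorem}

Taking $\eps=0$ strengthens the theorem of~\cite{KKP22}: both the error per walk and the factor $(1/\eps)^{O(k)}$ disappear. Taking $\eps$ constant reduces the space to $k^{O(k)}\cdot b$, and extends the useful range of $k$ from $\sqrt{\log n}$ to $\log n/\log\log n$.

\paragraph{Lower bound.}
We state the lower bound for a notion of approximation weak enough to cover both total variation and pointwise error.

\begin{theorem}\label{thm:lb}
For every $\rho\in(0,1)$ there are $c>0$, $k_0$ and $n_0$ such that the following holds for all $n\ge n_0$, $k\ge k_0$, $b\ge1$ and $\eps\in[0,1/10]$. Suppose that on every graph $G$ with $n$ vertices and $100n$ edges, given in uniformly random order, an algorithm samples $b$ walks with failure probability $1/10$ and defect $\eps$ from some distribution $\mu=\mu_G$ satisfying
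\begin{equation}\label{eq:weak}
\tfrac12P(\Wc)-\eps\le\mu(\Wc)\le2P(\Wc)+\eps\qquad\text{for all }\Wc\subseteq V^{k+1}.
\end{equation}
Then it uses at least $\min\{b\cdot\Lambda^{ck}\log n,\;n^{1-\rho}\}$ bits.
\end{theorem}

If $k\ge k_0$, $n^{-1/2}\le\eps\le1/10$ and $b\Lambda^k$ is at most a small power of $n$, the two theorems concern the same task, and its complexity is $b\Lambda^{\Theta(k)}$ words. If $k\log\Lambda=\omega(\log n)$, even one walk needs $n^{1-o(1)}$ bits.

The guarantee of~\cite{KKP22} with $b\ge k$ satisfies the hypothesis of Theorem~\ref{thm:lb} with $\eps=2^{1-k}$, even when the pointwise error is $1/2$. So that guarantee needs $b\cdot2^{\Omega(k^2)}$ words. The pointwise lower bound on $\mu$ is cheap, as Theorem~\ref{thm:main} shows, and the pointwise upper bound is what costs $2^{\Theta(k^2)}$.

\paragraph{Return probability and PageRank.}
For small $\eps$, estimating a statistic of the walk is much cheaper than sampling the walk.

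\begin{corollary}\label{cor:est}
There is a constant $C$ such that if $\eps\in(0,1/2)$ and $n\ge(2k)^{Ck}/\eps^4$, then for any $f:V^{k+1}\to[0,1]$ given by an oracle, one pass over a random order stream and $(2k)^{O(k)}/\eps^2$ words suffice to estimate $\E_{w\sim P}f(w)$ to within $\eps$ with probability $9/10$.
\end{corollary}

With $f=\one[v_k=v_0]$ this estimates the average return probability, for which~\cite{KKP22} use $(1/\eps)^{O(k)}2^{O(k^2)}$ words. For the PageRank of a vertex set with constant reset probability, it improves their $(1/\eps)^{O(\log(1/\eps))}$ to $(1/\eps)^{O(\log\log(1/\eps))}$. See Appendix~\ref{app:est}.

We do not determine the constant in the exponent. The defect in Theorem~\ref{thm:main} is useful only for $b$ below $\sqrt n$, and we prove no lower bound for estimation.

\subsection{Algorithmic Techniques}

We keep the framework of~\cite{KKP22}. The start of the stream is cut into phases, each an $\eta$ fraction of its length. Step $j$ takes an edge from phase $j$ or reuses an earlier edge, and the rest of the stream is used for rejection sampling. A trial succeeds with probability about $\eta^k$, so we want $\eta$ as large as possible. What limits $\eta$ is that edges at a vertex may go by before the walk gets there.

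\paragraph{Error in total variation.}
Missing an edge only makes a walk look more likely. Moreover, the inflated probabilities are essentially those of a random walk on the edges we did see, so they sum to nearly one. Thus $\eta\approx\eps/k^2$ suffices for error $\eps$ in total variation, even though rare walks may be greatly overrepresented.

\paragraph{Removing the error.}
Give each step its own random order of the edges, so that the true walk always takes the first edge available. A candidate walk is correct exactly when no edge precedes one of its choices. We weight each offending edge that we see by a small negative number, chosen to cancel in expectation the event that we miss it. This gives an unbiased but signed estimator, which is enough for Corollary~\ref{cor:est}. To sample we need nonnegative weights. Having $r$ offenders is at most $(r+1)^k$ times as likely as having none, and it carries weight at most $(2k\eta)^r$ in absolute value. So once $\eta$ is somewhat below $2^{-k}$ the term with no offenders dominates, and the others can be folded into the rejection probability.

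\paragraph{Near-independence.}
Once its random orders are fixed, a trial depends on the arrival times of only a few edges, even at vertices of high degree. A birthday bound then replaces the hybrid argument of~\cite{KKP22}.

\subsection{Lower Bound Techniques}

The hard instance is a sparse Erd\H{o}s--R\'enyi graph. A random walk on it traces a path of length $\Omega(k)$, and we show that finding such a path among the first $\gamma n$ edges takes $(k/\gamma)^{\Omega(k)}$ space. The proof tracks the sum, over collections of paths, of the squared posterior probability that the collection has arrived. Because the edges are essentially independent, Jensen's inequality gives a recurrence for this sum. Taking the whole stream gives $k^{\Omega(k)}$.

For small $\eps$ we force the sampler to find its path early. A walk that bounces $r$ times at a vertex $u$ is evidence, with error about $2^{-r}$, that $u$ is a leaf. An accurate sampler must output such walks at about the right rate, and must be right about $u$. It can be this confident only if, after $2^{-r/2}n$ edges, it already knows whether $u$ has been touched, and it can know this about few vertices. Later edges are unlikely to link many of these vertices. So when a walk bounces at several distant leaves, the path between two of them must already have been known. With $r=\Theta(\min\{\log(1/\eps),k\})$ this gives $2^{\Omega(rk)}$.

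\subsection{Related Work}

Exploring in a short prefix and verifying in the remainder goes back to Peng and Sohler~\cite{PS18}. Unbiased estimators with alternating signs are classical~\cite{Goo49} and have been used on sampled graphs~\cite{KW20}. Truncating a series at a random term is also a standard device~\cite{RG15}.

Our potential function is modelled on the Fourier mass of collections of paths in~\cite{CKKP22}, as is the bookkeeping by extensions and merges. That work tracks parities of edge labels, and encoding the labels in a graph is what creates the batches. We track the presence of the edges themselves, so no encoding is needed, but we obtain a bound only for a search problem. The bounds of~\cite{AS23} apply to decision problems as well, and Voronova~\cite{Vor26} recently extended them to quantum memory.

For adversarial order, walks were studied in~\cite{DGP11,Jin19,CKP21,EKSZ26}. In particular Jin~\cite{Jin19} gives a one-pass algorithm for undirected graphs with space $\widetilde O(n\sqrt k)$, so for $k=n^{o(1)}$ the cap $n^{1-\rho}$ in Theorem~\ref{thm:lb} cannot be raised to $n^{1+\rho}$.

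\section{Basic Definitions and Claims}

\paragraph{Basic notation.}
Graphs are simple, with vertex set $V=[n]$ and $m$ edges. We write $\delta(v)$ for the set of edges at $v$, $d(v)$ for its size, and $\log$ for the base two logarithm. A walk that starts at an isolated vertex stays there; we call it \emph{constant}. For any other walk $w=(v_0,\dots,v_k)$ we put $e_j=v_{j-1}v_j$ and $E(w)=\{e_1,\dots,e_k\}$, so that $P(w)=\frac1n\prod_{j=1}^k 1/d(v_{j-1})$. The \emph{trace} of a vertex sequence is the graph formed by its consecutive pairs. The following fact is also used in~\cite{KKP22}.

\begin{claim}\label{cl:avg}
Under $P$, $\Pr[v_j=u]\le d(u)/n$ for every $j$ and every non-isolated $u$.
\end{claim}
\begin{proof}
This holds for $j=0$. If it holds for $j$, each neighbor of $u$ contributes at most $1/n$ to $\Pr[v_{j+1}=u]$.
\end{proof}

\subsection{Stream Model}

The edges are assigned to positions $1,\dots,m$ by a uniformly random bijection. Space is the memory held between consecutive edges, and a word has $\lceil\log n\rceil$ bits. Computation is unrestricted, and the output is produced after the last edge. In the lower bound the algorithm may also know $m$ and the current position, and has free access to a random tape.

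Given an integer $N\ge1$, put
\[
\eta=N/m,\qquad\tau=(k+1)\eta .
\]
For $j=0,\dots,k$, \emph{phase $j$} consists of the edges in positions $jN+1,\dots,(j+1)N$. The remaining edges form the \emph{tail} $T$. Phase $0$ is ignored, which will let us do without knowing $m$.

\subsection{Algorithm}

A trial runs in one of three modes, and requires $\eta\le\eta_0$, where
\[
\eta_0=\frac1{k2^{k+2}}\ \ (\textsf{exact}),\qquad
\eta_0=\frac{\eps}{k(k+1)}\ \ (\textsf{approximate}),\qquad
\eta_0=\frac1{2k+2}\ \ (\textsf{signed}).
\]
In every mode $\tau\le1/2$ and $2k\eta\le1$.

The trial uses independent uniformly random linear orders $\prec_1,\dots,\prec_k$ of the edges, and an independent integer $R\ge1$ with $\Pr[R=r]=2^{-r}$. For a non-constant walk $w$ define
\begin{align*}
H_j&=\{e\in\delta(v_{j-1}): e\text{ is in phase }j\text{ or }e\in\{e_1,\dots,e_{j-1}\}\},\\
A_j&=\{e\in\delta(v_{j-1}): e\text{ is in phase }j\text{ or }e\in T\cup E(w)\},\\
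D_j&=\{e\in A_j: e\prec_je_j\}.
\end{align*}
So $H_j$ holds the candidates for step $j$, $A_j\supseteq H_j$ holds the edges against which that step is checked, and $D_j$ holds the offenders. Let $L_j$ be the list of $A_j\setminus\{e_j\}$ in the order $\prec_j$, and let $L_j[r]$ be the set of its first $r$ entries.

For edge sets $X_1,\dots,X_k$, let $\psi(X_1,\dots,X_k)=0$ unless all of them lie in $T\setminus E(w)$. If they do, let
\[
\psi(X_1,\dots,X_k)=\prod_{e\in X_1\cup\dots\cup X_k}\left(-\frac{\bigl(k+1-|\{j:e\in X_j\}|\bigr)\eta}{1-\tau}\right).
\]
The empty product is $1$, and each factor has absolute value at most $2k\eta\le1$. Finally, let
\begin{equation}\label{eq:gamma}
\Gamma=1+2^R\sum_{\substack{0\le r_j<|A_j|\text{ for all }j\\ \max_jr_j=R}}\psi(L_1[r_1],\dots,L_k[r_k]).
\end{equation}
The sum has at most $(R+1)^k\le2^{kR}$ terms, each of absolute value at most $(2k\eta)^R$. In \textsf{exact} mode, therefore, $|\Gamma-1|\le(k2^{k+2}\eta)^R\le1$, and the probability in the last line of Algorithm~\ref{alg:trial} lies in $[0,1]$.

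\begin{algorithm}[H]
\caption{\trial: attempt one walk from a uniformly random vertex $v_0$}\label{alg:trial}
\begin{algorithmic}[1]
\If{$v_0$ is isolated, with constant walk $w$}
\State in \textsf{signed} mode, \Return $(w,1)$
\State otherwise \Return $w$ with probability $\frac12\eta^k$, and FAIL otherwise
\EndIf
\For{$j=1$ to $k$}
\State \textbf{if} $H_j=\emptyset$ \textbf{then} \Return FAIL
\State $e_j\gets$ the $\prec_j$-first edge of $H_j$; \quad $v_j\gets$ the endpoint of $e_j$ other than $v_{j-1}$
\EndFor
\State $w\gets(v_0,\dots,v_k)$ \Comment{We say that $w$ is \emph{selected}}
\State in \textsf{signed} mode, \Return $\bigl(w,\ \eta^{-|E(w)|}\psi(D_1,\dots,D_k)\bigr)$
\State \textbf{if} some $D_j\ne\emptyset$ \textbf{then} \Return FAIL
\State define $\Gamma$ by~\eqref{eq:gamma} in \textsf{exact} mode, and as $1$ in \textsf{approximate} mode
\State \Return $w$ with probability $\frac12\eta^{k-|E(w)|}\,\Gamma$, and FAIL otherwise
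\end{algorithmic}
\end{algorithm}

\begin{claim}\label{cl:impl}
For any fixed stream, the output distribution of \trial{} can be produced with $O(k^2)$ words. The value of $\eta$ is needed only after the last edge. Phase $0$ is needed only to tell whether $v_0$ is isolated.
\end{claim}
\begin{proof}
The edge $e_j$ is uniform in $H_j$, so we choose it by reservoir sampling and record $|H_j|$. During the tail we store each edge joining two vertices of $w$, and count the other edges at each vertex of $w$.

This determines the sets $H_j$ and $A_j$ up to the names of two kinds of edges. A tail edge with one endpoint $u$ on $w$ lies in $A_j$ exactly when $v_{j-1}=u$. An edge outside $T\cup E(w)$ makes $\psi$ vanish wherever it appears. So these names do not affect the output. Given the stream and the selected walk, the restrictions of the orders $\prec_j$ to the sets $A_j$ are independent, and uniform subject to $e_j$ being first in $H_j$. We draw them, and $R$, after the stream ends.
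\end{proof}

\begin{algorithm}[H]
\caption{$\walks(k,\eps,b)$: sample $b$ walks of length $k$}\label{alg:walks}
\begin{algorithmic}[1]
\State use \textsf{exact} mode if $\Lambda=2^k$, and \textsf{approximate} mode otherwise
\State draw $s=\lceil48b(2/\eta_0)^k\rceil$ independent uniform start vertices
\State during the stream, record which start vertices have been seen, and store the first $\lceil1/\eta_0\rceil$ edges
\For{each $N\in\{1,2,4,\dots\}$ in parallel}
\State after $N$ edges, launch $s$ independent trials with phase length $N$, one per start vertex
\State discard them once $2N/\eta_0$ edges have been read
\EndFor
\State \textbf{if} $m<1/\eta_0$ \textbf{then} \Return $b$ walks sampled from the stored graph
\State finish the trials for the unique $N$ with $\eta_0m/2<N\le\eta_0m$
\State \Return the first $b$ successful walks, or FAIL if there are fewer than $b$
\end{algorithmic}
\end{algorithm}

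\section{Analysis of \trial}

Call a trial \emph{ideal} if each edge receives an independent uniform position in $[m]$, with repeats allowed. Each edge then lies in each phase with probability $\eta$ and in the tail with probability $1-\tau$, independently of the other edges.

\begin{lemma}\label{lem:ideal}
For an ideal trial and every walk $w$ in $G$, the following hold.
\begin{enumerate}[(a)]
\item In \textsf{exact} mode, $w$ is output with probability $\frac12\eta^kP(w)$.
\item In \textsf{approximate} mode, $w$ is output with probability at least $\frac12\eta^kP(w)$, and the total probability of success is at most $\frac12\eta^k/(1-\eps)$.
\item In \textsf{signed} mode, the output $(W,Z)$ satisfies $|Z|\le\eta^{-k}$ and $\E[Z\cdot\one[W=w]]=P(w)$, where FAIL counts as $Z=0$.
\end{enumerate}
\end{lemma}

\subsection{Useful Technical Results}

Fix a non-constant walk $w$. Call it \emph{aligned} if each $e\in E(w)$ is in phase $\min\{j:e_j=e\}$. This has probability $\eta^{|E(w)|}$ and is independent of the positions of the other edges. We write $\E_w$ for expectation conditioned on alignment, and abbreviate $\psi(D)=\psi(D_1,\dots,D_k)$.

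The trial selects $w$ exactly when it starts at $v_0$, $w$ is aligned, and each $e_j$ is first in $H_j$. For aligned $w$, the last condition holds whenever $\psi(D)\ne0$, because $H_j\subseteq A_j$ and $H_j$ contains no edge of $T\setminus E(w)$. In particular it holds when all $D_j$ are empty.

\begin{lemma}\label{lem:cancel}
$\E_w[\psi(D)]=\prod_{j=1}^k1/d(v_{j-1})$.
\end{lemma}
\begin{proof}
Fix the orders, and let $J_e=\{j\in[k]:e\in\delta(v_{j-1}),\ e\prec_je_j\}$. If $J_e\neq\emptyset$ for some $e\in E(w)$, then $\psi(D)=0$. Otherwise $\psi(D)$ is the product, over the edges $e$ with $J_e\ne\emptyset$, of the independent variables
\[
\chi_e=\begin{cases}
0&\text{if $e$ is in a phase belonging to $J_e$},\\
1&\text{if $e$ is in one of the other $k+1-|J_e|$ phases},\\
-(k+1-|J_e|)\eta/(1-\tau)&\text{if }e\in T.
\end{cases}
\]
Each $\chi_e$ has mean zero. So the expectation of $\psi(D)$ given the orders is $1$ if every $J_e$ is empty, and $0$ otherwise. Every $J_e$ is empty exactly when $e_j$ is $\prec_j$-first in $\delta(v_{j-1})$ for each $j$, which has the stated probability.
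\end{proof}

\begin{lemma}\label{lem:fold}
With $\Gamma$ as in~\eqref{eq:gamma}, $\E_w\bigl[\one[D_1=\dots=D_k=\emptyset]\cdot\Gamma\bigr]=\E_w[\psi(D)]$.
\end{lemma}
\begin{proof}
Condition on the positions and on the lists $L_1,\dots,L_k$. The numbers $|D_j|$ are then independent and uniform in $\{0,\dots,|A_j|-1\}$, and $D_j=L_j[|D_j|]$. So the conditional expectation on the right is
\[
\prod_j\frac1{|A_j|}\cdot\sum_{r_1,\dots,r_k}\psi(L_1[r_1],\dots,L_k[r_k]).
\]
The product is the conditional probability that all $D_j$ are empty. The sum is the average of $\Gamma$ over $R$, and $\Gamma$ depends only on $R$ and on what we conditioned on.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:ideal}}

For constant walks the assertions about $w$ are immediate, so let $w$ be non-constant. In \textsf{signed} mode, $|\psi|\le1$ gives the bound on $Z$, and
\[
\E[Z\cdot\one[W=w]]=\frac1n\,\eta^{|E(w)|}\cdot\eta^{-|E(w)|}\,\E_w[\psi(D)]=P(w)
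\]
by Lemma~\ref{lem:cancel}. This proves (c). In the other two modes,
\begin{equation}\label{eq:out}
\Pr[\text{output }w]=\frac{\eta^k}{2n}\,\E_w\bigl[\one[D_1=\dots=D_k=\emptyset]\cdot\Gamma\bigr],
\end{equation}
and (a) follows from Lemmas~\ref{lem:cancel} and~\ref{lem:fold}.

In \textsf{approximate} mode the expectation in~\eqref{eq:out} is $\E_w\prod_j1/|A_j|$. The lower bound in (b) follows from $|A_j|\le d(v_{j-1})$. For the upper bound, $|A_j|$ is at least the degree of $v_{j-1}$ in $T\cup E(w)$. Given alignment, $T\cup E(w)$ is distributed as $T$ conditioned on $E(w)\subseteq T$, an event of probability at least $(1-\tau)^k$. Let $P_T$ be the law of the walk on the graph $(V,T)$, which gives $w$ probability zero unless $E(w)\subseteq T$. Then
\[
\Pr[\text{output }w]\le\tfrac12\eta^k(1-\tau)^{-k}\,\E[P_T(w)].
\]
This also holds for the constant walks of $G$. Summing over $w$ and using $(1-\tau)^k\ge1-k\tau\ge1-\eps$ proves (b).\qed

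\section{Near-Independence of Constructed Walks}

\begin{lemma}\label{lem:indep}
In any mode, the outputs of $s$ trials with independent randomness on a common random order stream are within total variation distance $s^2(2k/\eta)^{O(k)}/n$ of the outputs of $s$ independent ideal trials.
\end{lemma}

\subsection{Trials as Decision Trees}

Fix $G$. We view a trial as a procedure that queries the positions of edges. At step $j$ it \emph{scans} $\delta(v_{j-1})$ in the order $\prec_j$, stopping when it has found $R+1$ edges of phase $j$ or has run out of edges. The scanned edges form an initial segment containing $e_j$, the set $D_j$ and the first $R+1$ elements of $A_j$ (or all of $A_j$, if it is smaller). Their positions and the trial's own randomness therefore determine the output.

For an ideal trial, let $q_e$ be the probability that $e$ is queried and let $Q$ be the number of edges queried. Put $X=2k/\eta$.

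\begin{lemma}\label{lem:queries}
We have $q_e\le8X^k/n$ for every $e$, $\E Q\le4X^k$, and $\E Q^2\le16k^2X^{k+2}m/n$.
\end{lemma}
\begin{proof}
For $j\le k$ and positive integers $\vec r=(r_1,\dots,r_j)$, consider the walk from $v_0$ whose $i$th step takes the edge of rank $r_i$ under $\prec_i$ among the edges at the current vertex, if there is one. The orders are independent, so each $j$-step walk arises in this way with either its true probability or probability zero. By Claim~\ref{cl:avg}, the last edge is any given edge with probability at most $2/n$.

Call $\vec r$ \emph{active} if this walk exists, the trial follows it for $j-1$ steps, and the trial scans its last edge at step $j$. Every queried edge is the last edge for some active $\vec r$.

Condition on $v_0$ and the orders, and choose $i$ with $r_i$ largest. If $\vec r$ is active, at most $R$ of the $r_i-1$ edges preceding the $i$th edge of the walk are in phase $i$. Their number $Y$ is binomial with parameters $r_i-1$ and $\eta$. Since $\Pr[R\ge y]\le2^{1-y}$,
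\[
\Pr[\vec r\text{ is active}\mid v_0,\prec_1,\dots,\prec_k]\le\E\,2^{1-Y}=2(1-\eta/2)^{r_i-1}\le2\prod_{i'=1}^j(1-1/X)^{r_{i'}-1}.
\]
The right side sums to $2X^j$ over sequences of length $j$, and to at most $4X^k$ over all lengths. This gives the first two bounds.

Next, $Q$ is at most $k$ times the length of the longest scan, so $Q^2\le k^2\sum_{\text{active }\vec r}r_j^2$. As $\sum_{r\ge1}r^2(1-1/X)^{r-1}\le2X^3$, we get $\E[Q^2\mid v_0]\le8k^2X^{k+2}$. Finally, $Q=0$ unless $v_0$ is non-isolated, which has probability at most $2m/n$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:indep}}

Run $s$ independent ideal trials one after another, with no trial repeating its own queries. A \emph{collision} occurs if two trials query the same edge or two queries return the same position.

Given the trials' own randomness, a collision-free transcript with $q$ queries has probability $m^{-q}$. On a common random order stream it has probability $1/(m(m-1)\cdots(m-q+1))$, which is at least as large. So the total variation distance is at most the probability of a collision among the ideal trials.

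Two trials share an edge with probability at most $\binom s2\sum_eq_e^2\le16s^2X^{2k}/n$. The $i$th query repeats a position with probability at most $(i-1)/m$, so some query does so with probability at most
\[
\frac{\E(Q_1+\dots+Q_s)^2}{2m}\le\frac{s^2\,\E Q^2}{2m}\le\frac{8k^2s^2X^{k+2}}n,
\]
where $Q_i$ is the number of queries of the $i$th trial. Adding the two bounds proves the lemma.\qed

\section{Proof of Theorem~\ref{thm:main}}

\paragraph{Correctness.}
If $m<1/\eta_0$ the output is exact. Otherwise the value of $N$ that is used depends only on $m$, its trials are never discarded, and $\eta\in(\eta_0/2,\eta_0]$.

Let $\mu$ be the output law of an ideal trial conditioned on success. By Lemma~\ref{lem:ideal}, $\mu=P$ in \textsf{exact} mode and $\mu\ge(1-\eps)P$ in \textsf{approximate} mode. Among $s$ independent ideal trials the expected number of successes is at least $\frac12\eta^ks\ge24b$. By the Chernoff bound there are fewer than $b$ with probability at most $e^{-3b}\le10^{-b}$. Conditioned on there being at least $b$, the first $b$ are independent samples from $\mu$.

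In both modes $2k\le\Lambda$ and $1/\eta_0=\Lambda^{O(1)}$, so $s=b\Lambda^{O(k)}$. By Lemma~\ref{lem:indep}, running the trials on the actual stream gives defect $b^2\Lambda^{O(k)}/n$.

\paragraph{Space complexity.}
After $t$ edges, the only values of $N$ in use satisfy $\eta_0t/2<N\le t$, and there are $O(\log(1/\eta_0))$ of these. By Claim~\ref{cl:impl} the space is $O(sk^2\log(1/\eta_0)+1/\eta_0)=b\Lambda^{O(k)}$ words.\qed

\section{Lower Bound}

In this section we prove Theorem~\ref{thm:lb}. Fix $\rho$, and put
\[
g=\lceil20/\rho\rceil,\qquad m=100n,\qquad k_1=\lceil5\log n/\log\log n\rceil.
\]
Constants may depend on $\rho$, and we take $k$ and $n$ to be sufficiently large. Suppose the sampler uses $S<n^{1-\rho}$ bits. We must show that $S\ge b\Lambda^{ck}\log n$.

We may assume that $b\le n^{1-\rho}$ and $k\le k_1$. Indeed, discarding walks and truncating walks both preserve the hypothesis. Under these assumptions Lemma~\ref{lem:const} below gives $S\ge bk^{k/4}\log n$, which contradicts $S<n^{1-\rho}$ when $b=\lfloor n^{1-\rho}\rfloor$ or $k=k_1$. Note that now $2^{O(k)}=n^{o(1)}$ and $(\log n)^k\le n^{5+o(1)}$.

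\subsection{Graph Distribution}

The input is $G(n,m)$, a uniformly random graph with $m$ edges. Its stream is a uniformly random sequence of $m$ distinct pairs.

Call an $h$-step walk \emph{spread} if its trace is a tree in which its first and last vertices are at distance at least $h/2$, and all of its vertices have degree at most $k^2$ in the graph. The next lemma is proved in Appendix~\ref{app:tech}.

\begin{lemma}\label{lem:spread}
Let $m-2g\le m'\le m$ and $1\le h\le k$. The $h$-step walk from a uniform vertex of $G(n,m')$ is spread with probability at least $0.9$ over the graph and the walk.
\end{lemma}

To obtain the factor $b$ we need many of the sampler's outputs to be different.

\begin{lemma}\label{lem:many}
Fix $G$ and a set $\Wc$ of walks. Assign to each walk in $\Wc$ a nonempty set of at most $g$ labels, so that the walks carrying any one label have total $P$-probability at most $(k+1)/n$. Let $Z$ be the largest number of outputs that lie in $\Wc$ and have pairwise disjoint label sets. Then $\E Z\ge b\,(0.4P(\Wc)-2\eps)$.
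\end{lemma}
\begin{proof}
Let $\mu'(w)=\min\{\mu(w),P(w)\}$ for $w\in\Wc$. Applying~\eqref{eq:weak} to the walks in $\Wc$ with $\mu(w)<P(w)$ gives $\mu'(\Wc)\ge P(\Wc)/2-\eps$.

Draw $b$ independent samples from $\mu$, and mark each sample $w\in\Wc$ with probability $\mu'(w)/\mu(w)$. A marked sample shares a label with another marked sample with probability at most $bg(k+1)/n\le0.1$. So for these samples $\E Z\ge0.9b\mu'(\Wc)$. Failure costs a further factor $0.9$, and the defect costs at most $\eps b$.
\end{proof}

\subsection{Finding Paths}

A \emph{path of length $\ell$} is a sequence of $\ell+1$ distinct vertices. It lies in an edge set if its $\ell$ edges do.

\begin{lemma}\label{lem:paths}
Let $U$ be a set of at least $n^2/5$ pairs of vertices, let $n^{1-\rho/2}\le a\le100n$, and let $2\le\ell\le k_1$. Suppose an algorithm with $S\le n^{1-\rho}$ bits reads a uniformly random sequence of $a$ distinct pairs from $U$, and outputs a set of at most $b$ paths of length $\ell$. Then the expected number of these paths that lie in the stream is at most
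\[
C\sqrt{\,b\Bigl(\ell+\frac S{\log n}\Bigr)\Bigl(\frac{101a}{\ell n}\Bigr)^{\ell-1}}
\]
for an absolute constant $C$.
\end{lemma}

We work with independent uniform samples $f_1,\dots,f_a$ from $U$, and write $G_t=\{f_1,\dots,f_t\}$. The following entropy bound is proved in Appendix~\ref{app:tech}.

\begin{lemma}\label{lem:entropy}
For $t\le100n$ and any event $\mathcal E$ of probability $q>0$ determined by $f_1,\dots,f_t$,
\[
\sum_{e\in U}\Pr[e\in G_t\mid\mathcal E]^2=O\Bigl(1+\frac{\log(1/q)}{\log n}\Bigr).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:paths}]
By averaging we may take the algorithm to be deterministic, and we extend it arbitrarily to streams with repeated pairs. The samples $f_1,\dots,f_a$ are distinct with probability at least $\exp(-a^2/|U|)=\Omega(1)$. So it suffices to prove the bound for independent samples.

Let $M_t$ be the memory state after $t$ samples, and let $p_t(F)=\Pr[F\subseteq G_t\mid M_t]$. A \emph{forest of shape} $\jb=(j_1,\dots,j_\nu)$ is a tuple of vertex-disjoint paths of lengths $j_1,\dots,j_\nu\ge1$. Write $|\jb|=\sum_ij_i$, and define
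\[
\Phi_\jb(t)=\sum_{F\text{ of shape }\jb}\E[p_t(F)^2].
\]
For a large absolute constant $C_1$, put
\[
\sigma=C_1\Bigl(\ell+\frac S{\log n}\Bigr),\qquad z=\frac{\ell n}{5a},\qquad y_t=\sigma e^{15zt/n},\qquad\Psi_\jb(t)=y_t^{\nu}z^{\nu-|\jb|}.
\]
For $t\le a$ we have $y_t\le\sigma e^{3\ell}$ and $z\le\ell n^{\rho/2}$, so
\begin{equation}\label{eq:small}
\ell zy_t\le n^{1-\rho/2+o(1)}\le n.
\end{equation}
Also $\Psi_\jb(t)\ge n^{-\ell}$ for $|\jb|\le\ell$. We prove by induction on $|\jb|\le\ell$ that
\begin{equation}\label{eq:potential}
\Phi_\jb(t)\le\Psi_\jb(t)\qquad\text{for all }t\le a.
\end{equation}
For the empty shape both sides equal $1$.

\medskip\noindent\textbf{Case 1: some $j_i=1$.}
Let $\jb'$ be $\jb$ with this entry removed. A forest of shape $\jb$ consists of a forest $F'$ of shape $\jb'$ and an oriented edge $e$, and
\[
p_t(F'\cup\{e\})=p_t(F')\cdot\Pr[e\in G_t\mid M_t,\,F'\subseteq G_t].
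\]
Group the terms of $\Phi_\jb(t)$ by $F'$ and by the value $x$ of $M_t$, and let $q=\Pr[M_t=x,\,F'\subseteq G_t]$.

If $q\ge2^{-S}n^{-4\ell}$, then by Lemma~\ref{lem:entropy} the group contributes $O(\ell+S/\log n)$ times the corresponding term of $\Phi_{\jb'}(t)$. Otherwise the group contributes at most $qn^2$. There are at most $2^Sn^{2\ell-2}$ groups, so those of the second kind contribute at most $n^{-2\ell}$ in total. For $C_1$ large, we conclude that
\[
\Phi_\jb(t)\le O(\ell+S/\log n)\,\Psi_{\jb'}(t)+n^{-2\ell}\le\sigma\Psi_{\jb'}(t)\le\Psi_\jb(t).
\]

\medskip\noindent\textbf{Case 2: all $j_i\ge2$.}
We use induction on $t$, starting from $\Phi_\jb(0)=0$. The state $M_{t+1}$ is a function of $(M_t,f_{t+1})$, and $f_{t+1}$ is independent of the past. So by Jensen's inequality,
\[
\E[p_{t+1}(F)^2]\le\E\bigl[\Pr[F\subseteq G_{t+1}\mid M_t,f_{t+1}]^2\bigr]\le\E[p_t(F)^2]+\frac1{|U|}\sum_{e\in F}\E[p_t(F\setminus\{e\})^2].
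\]
Sum this over $F$, and classify $e$ by its place in the shape.

There are $2\nu$ places at the end of a path. Deleting the edge in such a place is an at most $n$-to-one map into forests of a shape with $\nu$ paths and $|\jb|-1$ edges. For that shape $\Psi$ equals $z\Psi_\jb$.

There are at most $\ell$ other places. Deleting the edge in one of these is an injective map into forests of a shape with $\nu+1$ paths and $|\jb|-1$ edges. For that shape $\Psi$ equals $y_tz^2\Psi_\jb$.

By the induction hypotheses and~\eqref{eq:small},
\[
\Phi_\jb(t+1)\le\Psi_\jb(t)\Bigl(1+\frac5{n^2}\bigl(2\nu nz+\ell y_tz^2\bigr)\Bigr)\le\Psi_\jb(t)\Bigl(1+\frac{15\nu z}n\Bigr)\le\Psi_\jb(t+1).
\]
This proves~\eqref{eq:potential}.

\medskip
The output set $\Lc$ is a function of $M_a$. By Cauchy--Schwarz, the expected number of its paths that lie in $G_a$ is
\[
\E\sum_{F\in\Lc}p_a(F)\le\sqrt{b\,\Phi_{(\ell)}(a)}\le\sqrt{b\sigma e^{3\ell}z^{1-\ell}}.
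\]
The lemma follows, since $5e^3<101$.
\end{proof}

\subsection{Constant Error}

\begin{lemma}\label{lem:const}
$S\ge bk^{k/4}\log n$.
\end{lemma}
\begin{proof}
Let $\ell=\lfloor k/2\rfloor$. From each output whose trace contains a path of length $\ell$ beginning at its start vertex, extract one such path. Apply Lemma~\ref{lem:many} to the spread walks, labelled by their start vertices. Together with Lemma~\ref{lem:spread}, it shows that we obtain at least $(0.4\cdot0.9-0.2)b=0.16b$ distinct paths of $G$ in expectation. Lemma~\ref{lem:paths}, with $U$ the set of all pairs and $a=100n$, now gives
\[
\ell+S/\log n=\Omega\bigl(b\,(\ell/10100)^{\ell-1}\bigr).
\]
For large $k$ the right side exceeds $\ell+bk^{k/4}$.
\end{proof}

\subsection{Small Error}

Put
\[
r=\Bigl\lfloor\min\Bigl\{\frac{\log(1/\eps)}{g+1},\frac k{20g}\Bigr\}\Bigr\rfloor,\qquad\ell=\Bigl\lfloor\frac k{10g}\Bigr\rfloor.
\]
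Then $\eps\le2^{-(g+1)r}$ and $\Lambda\le k2^{20g(r+1)}$. If $r\le100g\log k$ then $\Lambda=k^{O(1)}$, and Lemma~\ref{lem:const} proves the theorem. So assume $r>100g\log k$. Then $r$ is large, $k^g\le2^{r/100}$ and $\Lambda=2^{O(r)}$. It remains to prove
\begin{equation}\label{eq:goal}
S\ge b\,2^{r\ell/4}\log n.
\end{equation}

\begin{definition}[Pinned walks]
A sequence $w\in V^{k+1}$ is \emph{pinned} if its trace is a tree with leaves $u_1,\dots,u_g$ at pairwise distance at least $\ell$, and $w$ has $g$ non-overlapping segments, the $i$th consisting of $r$ round trips from $u_i$ to its neighbor $u_i'$ in the trace. For each pinned sequence we fix one such choice of leaves and call them its \emph{pins}. A pinned sequence is \emph{truthful} in $G$ if it is a walk in $G$ and all its pins have degree one in $G$.
\end{definition}

\begin{lemma}\label{lem:pinned}
\leavevmode
\begin{enumerate}[(a)]
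\item For every $G$, $P_G(\text{pinned and not truthful})\le2g\,2^{-(g+0.99)r}$.
\item For $G\sim G(n,m)$, $\E\,P_G(\text{pinned and truthful})\ge2^{-(g+0.1)r}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) There are at most $k^g$ choices for the starting times of the segments, and $g$ choices for a segment whose pin has degree at least two. Given that a segment begins with a step from $u$ to $u'$, the walk completes it with probability $d(u')^{-r}d(u)^{-(r-1)}$. In a pinned walk every $u'_i$ has degree at least two. So each choice has probability at most $2^{-gr}2^{-(r-1)}$, and a union bound gives (a).

(b) Let $h=k-g(2r+4)\ge0.8k$. Draw $G'\sim G(n,m-2g)$ and an $h$-step walk $w'$ from a uniform vertex of $G'$. The number of isolated vertices of $G'$ has mean $(e^{-200}+o(1))n$ and variance $o(n^2)$. So by Lemma~\ref{lem:spread}, with probability at least $0.8$ the walk $w'$ is spread and $G'$ has $\Omega(n)$ isolated vertices. Consider such a pair $(G',w')$.

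The path between the ends of $w'$ in its trace has length at least $4g\ell$. Cut it into consecutive blocks of $\ell$ vertices, and let $x_i$ be a least visited vertex of block $2i-1$, for $i\le g$. The $x_i$ are at pairwise distance at least $\ell$ in the trace, and each is visited at most $(k+1)/\ell\le11g$ times.

Choose distinct isolated vertices $u_1,u_1',\dots,u_g,u_g'$, in one of $\Omega(n^{2g})$ ways. Form $G$ by adding the edges $x_iu_i'$ and $u_i'u_i$. Form $w$ by inserting, at the first visit to each $x_i$, the excursion that goes to $u_i$, makes $r$ round trips to $u_i'$, and returns to $x_i$. Each excursion has $2r+4$ steps, so $w$ is a pinned $k$-step walk.

Each excursion has probability at least $2^{-r-2}/(k^2+1)$. Each step of $w'$ out of some $x_i$ loses at most a factor $2$, and the other steps are unaffected. Hence
\[
P_G(w)=\Omega(k^{-2g}2^{-gr})\cdot P_{G'}(w').
\]
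The probability of $G$ under $G(n,m)$ is at least $\bigl((m-2g)/\binom n2\bigr)^{2g}\ge n^{-2g}$ times that of $G'$ under $G(n,m-2g)$. A given $(G,w)$ arises in at most $(k+1)^g$ ways, because $u_1,\dots,u_g$ are vertices of $w$ and determine the rest of the construction. Summing over $G'$, $w'$ and the chosen vertices gives
\[
\E\,P_G(\text{pinned})=\Omega(k^{-3g}2^{-gr})=\Omega(2^{-(g+0.03)r}).
\]
Subtracting the bound in (a) proves (b).
\end{proof}

\paragraph{Splitting the stream.}
Let $\gamma=2^{-r/2}=n^{-o(1)}$ and $a=\lceil12\gamma n\rceil\le13\gamma n$. We generate the stream as follows. Let $U$ be a uniformly random set of $\lfloor\binom n2/2\rfloor$ pairs. Let $A$ be a random sequence of $a$ distinct pairs from $U$, and let $B$ be a random sequence of $m-a$ distinct pairs outside $U$. By symmetry, $A$ followed by $B$ is a uniformly random sequence of $m$ distinct pairs.

Let $\omega$ consist of $U$ and the sampler's random tape, and let $M$ be the memory state after $A$. Given $\omega$, the sequences $A$ and $B$ are independent. So the law of $A$ given $(\omega,M,B)$ equals its law given $(\omega,M)$. The output is a function of $(\omega,M,B)$.

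A vertex is \emph{touched} if it lies on an edge of $A$. Define
\[
K_0=\{u:\Pr[u\text{ is touched}\mid\omega,M]\le\gamma\},\qquad
K_1=\{u:\Pr[u\text{ is touched}\mid\omega,M]\ge1-\gamma\},
\]
and let $K=K_0\cup K_1$.

\begin{lemma}\label{lem:known}
With probability $1-O(1/n)$, $|K|\le n^{1-\rho/2}$.
\end{lemma}
\begin{proof}
With probability $1-O(1/n)$, every vertex lies in at least $n/3$ pairs of $U$, and the value of $M$ has probability $q\ge2^{-S}/n$ given $\omega$. Fix such an $\omega$ and such a value. This fixes the sets $K_0$ and $K_1$.

Let $\kappa=|K_0|$. Given $M$, Markov's inequality shows that with probability at least $1/2$ at most $2\gamma\kappa$ vertices of $K_0$ are touched. So this event has probability at least $q/2$ given $\omega$ alone. On the other hand, while fewer than $\kappa/2$ vertices of this fixed set have been touched, the next edge of $A$ touches a new one with probability at least $(\kappa n/12)/(n^2/4)=\kappa/(3n)$. As $a\kappa/(3n)\ge4\gamma\kappa$, the Chernoff bound shows that the event has probability at most $e^{-\gamma\kappa/2}$. Hence $|K_0|\le2\ln(2/q)/\gamma$.

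Now let $\kappa=|K_1|$. Given $M$, with probability at least $1/2$ at least half of $K_1$ is touched, which requires $y=\lceil\kappa/4\rceil$ edges of $A$ to meet $K_1$. Therefore
\[
q/2\le\binom{\kappa n}{y}\Bigl(\frac a{|U|}\Bigr)^y\le\Bigl(\frac{20ea}n\Bigr)^y\le2^{-\kappa/4},
\]
and $|K_1|\le4\log(2/q)$. In total $|K|=O((S+\log n)/\gamma)\le n^{1-\rho/2}$.
\end{proof}

A \emph{web} is a tree in $A\cup B$ with at most $k$ edges such that, after its edges in $B$ are deleted, at least $g$ components lie inside $K$ and every component not inside $K$ is a single vertex.

\begin{lemma}\label{lem:web}
A web exists with probability $O(1/n)$.
\end{lemma}
\begin{proof}
With probability $1-O(1/n)$ we have $|K|\le n^{1-\rho/2}$, and $A$ has maximum degree at most $\log n$. For the latter, a vertex has degree at least $d$ with probability at most $\binom nd(a/|U|)^d\le(5e/d)^d$. Fix such $\omega$ and $A$. This fixes $K$, and any given $y$ pairs lie in $B$ with probability at most $(500/n)^y$.

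There are $2^{O(k)}$ ways to choose an unlabelled tree with at most $k$ edges, its edges in $B$, and the components that lie inside $K$. Suppose $\nu\ge g$ components lie inside $K$ and $\nu'$ do not. Then there are $\nu+\nu'-1$ edges in $B$. The number of ways to label the vertices consistently with $A$ and $K$ is at most $|K|^\nu(\log n)^kn^{\nu'}$. So the expected number of webs is at most
\[
2^{O(k)}(\log n)^k\,n\,(|K|/n)^g\le n^{6+o(1)-\rho g/2}\le1/n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
We prove~\eqref{eq:goal}. Call a pinned output \emph{confident} if, given $(\omega,M,B)$, it is truthful with probability at least $1-\gamma$.

By~\eqref{eq:weak}, the bound on the defect and Lemma~\ref{lem:pinned}(a), each of the $b$ outputs is pinned and not truthful with probability at most $6g\,2^{-(g+0.99)r}$. By Markov's inequality, each is pinned and not confident with probability at most $6g\,2^{-(g+0.49)r}$.

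Apply Lemma~\ref{lem:many} to the truthful pinned walks, labelled by their pins. Its hypothesis holds by Claim~\ref{cl:avg}, since these pins have degree one. Now use Lemma~\ref{lem:pinned}(b), and remove the outputs that are not confident. We are left with a family of confident truthful outputs with disjoint sets of pins, whose expected size is at least
\begin{equation}\label{eq:family}
b\bigl(0.4\cdot2^{-(g+0.1)r}-2\eps-6g\,2^{-(g+0.49)r}\bigr)\ge b\,2^{-(g+0.2)r}.
\end{equation}

Consider one output in this family, and let $F$ be the set of edges of its trace that are not in $B$. Truthfulness implies $F\subseteq A$. By confidence, $F$ is therefore a set with $\Pr[F\subseteq A\mid\omega,M]\ge1-\gamma$, and every endpoint of an edge of $F$ lies in $K_1$. If the trace edge at a pin $u$ is in $B$, then truthfulness implies that $u$ is not touched, so $u\in K_0$. Thus, when the edges of $B$ are deleted from the trace, every component containing an edge or a pin lies inside $K$.

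If the $g$ pins lie in different components, the trace is a web. Otherwise $F$ contains a path of length $\ell$ that starts at a pin. This path belongs to
\[
\Lc=\{\text{paths }Y\text{ of length }\ell:\ \Pr[Y\subseteq A\mid\omega,M]\ge1/2\}.
\]
Different members of the family give different paths. By~\eqref{eq:family} and Lemma~\ref{lem:web},
\[
\E\min\{b,|\Lc|\}\ge b\,2^{-(g+0.2)r}-O(b/n)\ge2b\,2^{-(g+1)r}.
\]

For each fixed $\omega$, consider the $S$-bit algorithm that runs the sampler on $A$ and then outputs $\min\{b,|\Lc|\}$ paths of $\Lc$, chosen as a function of $M$. On average over $\omega$, at least $b\,2^{-(g+1)r}$ of its paths lie in $A$ in expectation. Lemma~\ref{lem:paths} applies for each $\omega$, and $101a/(\ell n)\le1313\gamma/\ell\le\gamma$. Hence
\[
\ell+S/\log n=\Omega\bigl(b\,2^{-2(g+1)r}\,2^{r(\ell-1)/2}\bigr).
\]
For large $k$ the right side exceeds $\ell+b\,2^{r\ell/4}$, which gives~\eqref{eq:goal}. Since $\ell=\Omega(k)$ and $\Lambda=2^{O(r)}$, the theorem follows.
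\end{proof}

\appendix

\section{Omitted Proofs of Technical Results}\label{app:tech}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
Let $\bar d=2m'/n\ge199$ be the average degree. Each degree is hypergeometric, with mean $\bar d$ and variance at most $\bar d$. So the expected total variation distance between a uniform vertex and a stationary (degree-biased) vertex is
\[
\frac1{2n}\sum_u\E\,|1-d(u)/\bar d|\le\frac1{2\sqrt{\bar d}}<0.036.
\]

Start the walk at a stationary vertex, and maintain a stack of edges. If a step uses the edge on top of the stack, pop that edge; otherwise push the edge used. The stack is always a non-backtracking walk from $v_0$ to the current vertex. A step from $v_j$ is a pop with probability at most $1/d(v_j)$, and by stationarity $\E[1/d(v_j)]\le1/\bar d$. So there are more than $h/4$ pops with probability at most $4/\bar d<0.021$. Otherwise the final stack has at least $h/2$ edges. If the trace is a tree, the stack is the path in it between the ends of the walk.

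We bound the two remaining bad events for a uniform start. If the trace contains a cycle, the graph contains a path from $v_0$ followed by an edge back to an earlier vertex of that path, with $j\le k$ distinct edges in all. The expected number of such configurations is at most
\[
\sum_{j\le k}j\,n^{j-1}(201/n)^j=n^{-1+o(1)}.
\]
By Claim~\ref{cl:avg}, for each $j$,
\[
\Pr[d(v_j)>k^2]\le\frac1n\sum_u\E\bigl[d(u)\one[d(u)>k^2]\bigr]=O(k^{-2}).
\]
So the walk fails to be spread with probability at most $0.057+O(1/k)+o(1)\le0.1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
Assume $t\ge1$. Let $x_e=\sum_{i\le t}\Pr[f_i=e\mid\mathcal E]$, and let $\bar x=t/|U|\le500/n$ be the average of the $x_e$. The law of $(f_1,\dots,f_t)$ given $\mathcal E$ has relative entropy $\ln(1/q)$ with respect to the uniform product measure. By superadditivity and convexity of relative entropy, $\sum_ex_e\ln(x_e/\bar x)\le\ln(1/q)$. Equivalently,
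\[
\sum_{e\in U}\phi(x_e)\le\ln(1/q),\qquad\text{where }\phi(x)=x\ln(x/\bar x)-x+\bar x\ge0.
\]
Write $p_e=\Pr[e\in G_t\mid\mathcal E]\le\min\{1,x_e\}$, and split the edges into three classes.
\begin{itemize}
\item The edges with $x_e\le8\bar x$ contribute at most $64\bar x^2|U|=O(1)$ to $\sum_ep_e^2$.
\item If $8\bar x<x_e\le n^{-1/2}$, then $\phi(x_e)\ge x_e$, so $p_e^2\le n^{-1/2}\phi(x_e)$.
\item If $x_e>n^{-1/2}$, then $\phi(x_e)\ge\frac14x_e\ln n$ for large $n$, so $p_e^2\le4\phi(x_e)/\ln n$.
\end{itemize}
Summing over the three classes proves the lemma.
\end{proof}

\section{Proof of Corollary~\ref{cor:est}}\label{app:est}

Run Algorithm~\ref{alg:walks} in \textsf{signed} mode with $s=\lceil20(4k+4)^{2k}/\eps^2\rceil$ trials. If the whole graph was stored, compute the answer directly. Otherwise return the average of $Z_if(W_i)$ over the outputs $(W_i,Z_i)$, counting FAIL as zero. The space is $(2k)^{O(k)}/\eps^2$ words.

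We have $\eta>1/(4k+4)$. For independent ideal trials, Lemma~\ref{lem:ideal}(c) shows that each term has mean $\E_{w\sim P}f(w)$ and absolute value at most $(4k+4)^k$. By Chebyshev's inequality the error exceeds $\eps$ with probability at most $1/20$. By Lemma~\ref{lem:indep}, using the actual stream adds at most $(2k)^{O(k)}/(\eps^4n)$ to this probability, which is at most $1/20$ when $C$ is large.\qed

\paragraph{PageRank.}
With reset probability $\alpha$, the PageRank of $V'\subseteq V$ is $\sum_{j\ge0}\alpha(1-\alpha)^j\Pr[v_j\in V']$. Take $k=\lceil\alpha^{-1}\ln(2/\eps)\rceil$, so that the terms with $j>k$ total at most $\eps/2$. Apply Corollary~\ref{cor:est} with accuracy $\eps/2$ to
\[
f(w)=\sum_{j=0}^k\alpha(1-\alpha)^j\,\one[v_j\in V'].
\]
For constant $\alpha$ and small $\eps$ this uses $(1/\eps)^{O(\log\log(1/\eps))}$ words, provided that $n$ exceeds a bound of the same form.

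\end{document}
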